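\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{reduction}{Reduction of States}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ag}{\mathcal{A}^{\mathfrak{g}}}
\newcommand{\Ared}{\mathcal{A}_{\mu\textup{-red}}}
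\newcommand{\Eig}{\mathcal{S}_{\mathcal{J},\mu}}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\arr}{\,\cdot\,}
\newcommand{\dupr}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Symmetry Reduction of States via a Single Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schmitt and Sch\"otz on the
symmetry reduction of states on ordered $^*$-algebras with a Poisson
bracket. The original proof constructs and compares three ideals. We work
with one cone instead, the smallest ``Poisson cone'' containing the
constraints. Both the universal property of the reduced algebra and the
description of its states follow from the minimality of this cone. The
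argument also yields an exact criterion for the correspondence of states,
and two examples show that neither hypothesis of the theorem can be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

A Hamiltonian system with symmetry is reduced by fixing a value $\mu$ of
the momentum map $\J$ and identifying points on the same orbit
\cite{MW,ACG}. For the algebra of observables $\A$, this means passing to
the invariant subalgebra $\Ag$ and imposing the constraints
$\J(\xi)=\dupr{\mu}{\xi}\Unit$. In this form the recipe also applies to
quantum systems, and one would like to know which states survive it. For
$C^*$-algebras, Grundling and Hurst identified the states of the reduced
algebra with the ``Dirac states'' on the observables, see \cite{GH} and
\cite[Thm.~2.4]{GL}. Schmitt and Sch\"otz \cite{SS1} treat classical and
unbounded quantum observables together, using ordered $^*$-algebras with a
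Poisson bracket and a commutative Lie algebra $\g$. They define the reduced
algebra $\Ared$ by a universal property, and their main result is the
following.

\begin{reduction}
The reduction $\Ared$ always exists. If Poisson-commuting elements of $\A$
commute and $\mu$ is regular, then pullback identifies the states on
$\Ared$ with those states on $\Ag$ that annihilate
$(\J(\xi)-\dupr{\mu}{\xi}\Unit)^2$ for every $\xi\in\g$. If an averaging
operator exists, then each of the latter extends to a state on $\A$.
\end{reduction}

The two hypotheses in the second sentence are the technical assumptions
mentioned in the introduction of \cite{SS1} and spelled out in its
Section~3. Our purpose is to give a simpler proof under the same
hypotheses.

The proof in \cite{SS1} is organized around three ideals of $\Ag$: the one
generated by the constraints, the smallest ``representable Poisson
$^*$-ideal'' $\Id_\mu$ containing them, and a vanishing ideal $\V_\mu$.
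The first is computed explicitly, a chain of inclusions between the three
is established, and $\V_\mu=\Id_\mu$ is deduced for regular $\mu$
\cite[Thm.~3.11, Props.~3.15, 3.17, Cor.~3.18]{SS1}. The order on the
quotient and the positivity of induced maps need arguments of their own
\cite[Props.~2.1, 2.2, 3.5]{SS1}.

These steps can be bypassed by recording which elements a morphism $\Phi$
makes \emph{positive}, rather than which ones it kills. The resulting cone
$\Q_\Phi$ determines the kernel and the order at once. Cones of this kind
are easy to recognize and are closed under intersection, so there is a
smallest one, $\Q_\mu$, that contains the constraints. The theorem then
amounts to two instances of its minimality:
\[
  \Q_\mu\subseteq\Q_\Phi
  \qquad\text{and}\qquad
  \Q_\mu\subseteq\R_\mu .
\]
The first, for morphisms $\Phi$ that kill the constraints, is the universal
property. In the second, $\R_\mu$ is the cone on which all the states in
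question are non-negative, and the inclusion says that these states descend
to $\Ared$. No ideal has to be generated, computed, or compared with
another one. The complete proof is in Section~\ref{sec:reduction}. Its only
tools are polarization and the Cauchy--Schwarz inequality.

Several ingredients have been used before. That the support of a quadratic
module is an ideal is standard, see \cite{Ci} and \cite[Thm.~1]{Sm}; we
include the proof. The cone $\R_\mu$ and the quotient by its support occur
in \cite[Sec.~3.3]{SS1} and \cite[Sec.~3]{SS2}, as a description of the
reduction for regular momenta that is derived from the theory of ideals.
Forming an intersection, conjugating eigenstates, and composing with an
averaging operator are also ideas from \cite{SS1}. The contribution here is
to define the reduction by a minimal cone for \emph{every} momentum, which
makes the theory of ideals unnecessary.

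Section~\ref{sec:complements} is not needed for the proof. It shows that the
hypotheses cannot be dropped, and it recovers the two characterizations of
$\Ared$ given in \cite{SS1}.

\section{Notation and Preliminaries}

Our conventions agree with those of \cite{SS1}, whose results we quote with
the numbering of the arXiv version dated June 2023.

\subsection{Ordered \texorpdfstring{$^*$}{*}-Algebras}

All $^*$-algebras are complex, associative and unital, and $\{0\}$ is
allowed. We write $\A_\Her$ for the Hermitian part of $\A$, and
$a=\RE a+\I\IM a$ with $\RE a,\IM a\in\A_\Her$. The \emph{support} of a
convex cone $\Q\subseteq\A_\Her$ containing $0$ is the $^*$-invariant
complex subspace
\[
  \supp\Q:=\{\,a\in\A \mid \pm\RE a\in\Q\text{ and }\pm\IM a\in\Q\,\}.
\]
Such a cone is a \emph{quadratic module} if $\Unit\in\Q$ and
$d^*\Q\,d\subseteq\Q$ for all $d\in\A$. An \emph{ordered $^*$-algebra} is a
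$^*$-algebra with a distinguished quadratic module $\A_\Her^+$ of support
$\{0\}$, and $a\le b$ means $b-a\in\A_\Her^+$. A linear map between ordered
$^*$-algebras is \emph{positive} if it respects the involution and preserves
the order.

\subsection{States}

A \emph{state} on $\A$ is a positive linear functional $\omega$ with
$\dupr{\omega}{\Unit}=1$. The states form the set $\St(\A)$. For
$S\subseteq\St(\A)$ put
\[
  S^+:=\{\,a\in\A_\Her \mid \dupr{\omega}{a}\ge0\text{ for all }\omega\in S\,\}.
\]
This is a convex cone that contains $\A_\Her^+$, and its support is the
common kernel of the states in $S$. The order of $\A$ is \emph{induced by
its states} if $\A_\Her^+=\St(\A)^+$.

Every positive functional $\varphi$ satisfies the Cauchy--Schwarz inequality
$|\dupr{\varphi}{bc}|^2\le\dupr{\varphi}{bb^*}\dupr{\varphi}{c^*c}$. For
Hermitian $c$ this gives
\begin{equation}\label{eq:CS}
  \dupr{\varphi}{c^2}=0
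  \quad\Longrightarrow\quad
  \dupr{\varphi}{bc}=0\ \text{ for all }b\in\A .
\end{equation}
Taking $c=\Unit$, we see that a positive functional is either zero or a
positive multiple of a state.

\section{Reduction of Representable Poisson \texorpdfstring{$^*$}{*}-Algebras}
\label{sec:reduction}

\subsection{Poisson Cones}

A \emph{representable Poisson $^*$-algebra} is an ordered $^*$-algebra whose
order is induced by its states, together with a complex Lie bracket
$\{\arr,\arr\}$ such that $\{ab,c\}=\{a,c\}b+a\{b,c\}$ and
$\{a,b\}^*=\{a^*,b^*\}$. By a \emph{morphism} of such algebras we mean a
positive unital $^*$-homomorphism that preserves the bracket.

\begin{definition}
A \emph{Poisson cone} in a representable Poisson $^*$-algebra $\A$ is a set
of the form $\Q=S^+$, with $S\subseteq\St(\A)$, such that
\[
  d^*\Q\,d\subseteq\Q
  \qquad\text{and}\qquad
  \{d,\supp\Q\}\subseteq\supp\Q
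  \qquad\text{for all }d\in\A .
\]
\end{definition}

Intersections of Poisson cones are Poisson cones, because
$\bigcap_jS_j^+=(\bigcup_jS_j)^+$ and the support of this cone is
$\bigcap_j\supp S_j^+$. Moreover, a morphism $\Phi\colon\A\to\B$ defines the
Poisson cone
\[
  \Q_\Phi:=\{\,a\in\A_\Her\mid\Phi(a)\ge0\,\}
  =\{\,\rho\circ\Phi\mid\rho\in\St(\B)\,\}^+ .
\]
Indeed, $\Phi(d^*a\,d)=\Phi(d)^*\Phi(a)\Phi(d)$, and
$\supp\Q_\Phi=\ker\Phi$ is stable under brackets. Conversely, one can divide
by any Poisson cone:

\begin{proposition}\label{prop:quotient}
Let $\Q$ be a Poisson cone in $\A$, and let $[\arr]$ be the projection onto
$\A/\Q:=\A/\supp\Q$. With the induced operations and with $[\Q]$ as positive
cone, $\A/\Q$ is a representable Poisson $^*$-algebra and $[\arr]$ is a
morphism. Furthermore:
\begin{enumerate}
\item Pullback along $[\arr]$ is a bijection from $\St(\A/\Q)$ onto the set
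of states on $\A$ that are non-negative on $\Q$.
\item Every morphism $\Phi\colon\A\to\B$ with $\Q\subseteq\Q_\Phi$ factors
through a unique morphism $\A/\Q\to\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in\Q\cap(-\Q)$ and $b\in\A$, polarization gives
\[
  ab=\frac14\sum_{k=0}^3\I^k\,(b+\I^k\Unit)^*\,a\,(b+\I^k\Unit)\in\supp\Q .
\]
So $\supp\Q$ is a $^*$-invariant right ideal, hence a two-sided ideal, and
product, involution and bracket descend to the quotient. A Hermitian class
has a Hermitian representative, unique up to $\Q\cap(-\Q)$. Therefore
\begin{equation}\label{eq:order}
  [a]\in[\Q]\iff a\in\Q\qquad\text{for all }a\in\A_\Her ,
\end{equation}
and $[\Q]$ is a quadratic module of support $\{0\}$. The projection is
positive since $\A_\Her^+\subseteq\Q$.

A state on $\A$ that is non-negative on $\Q$ vanishes on $\supp\Q$, so it
descends to a state on $\A/\Q$. This is inverse to pullback, which proves
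\textit{i.)}. In particular, if $\Q=S^+$, then the states in $S$ descend,
and by \eqref{eq:order} they induce the order of $\A/\Q$. In \textit{ii.)}
we have $\supp\Q\subseteq\supp\Q_\Phi=\ker\Phi$. So $\Phi$ descends
uniquely, and the induced map is positive because
$\Phi(\Q)\subseteq\B_\Her^+$.
\end{proof}

\subsection{Symmetry Reduction}

From now on, fix a representable Poisson $^*$-algebra $\A$, a commutative
real Lie algebra $\g$, an element $\mu\in\g^*$, and a \emph{momentum map},
i.e.\ a morphism of real Lie algebras $\J\colon\g\to\A_\Her$. Define the
\emph{constraints} and the \emph{invariant elements} by
\[
  c_\xi:=\J(\xi)-\dupr{\mu}{\xi}\Unit\quad(\xi\in\g),
  \qquad
  \Ag:=\{\,a\in\A\mid\{a,\J(\xi)\}=0\text{ for all }\xi\in\g\,\}.
\]
By the axioms of the bracket, $\Ag$ is a unital $^*$-subalgebra that is
closed under brackets. It contains all $c_\xi$ since $\g$ is commutative.
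With the inherited order it is a representable Poisson $^*$-algebra, because
states on $\A$ restrict to states on $\Ag$.

\begin{definition}[{\cite[Def.~3.9]{SS1}}]
A \emph{$\J$-reduction of $\A$ at $\mu$} is a morphism
$[\arr]_\mu\colon\Ag\to\Ared$ that kills all $c_\xi$, and through which
every morphism $\Ag\to\B$ killing all $c_\xi$ factors by a unique morphism
$\Ared\to\B$.
\end{definition}

Any two reductions are isomorphic, compatibly with the maps $[\arr]_\mu$.
We may therefore always use the following one.

\begin{theorem}\label{thm:existence}
There is a smallest Poisson cone $\Q_\mu$ in $\Ag$ that contains all
$c_\xi$, and the projection onto $\Ared:=\Ag/\Q_\mu$ is a $\J$-reduction of
$\A$ at $\mu$.
\end{theorem}

\begin{proof}
Let $\Q_\mu$ be the intersection of all Poisson cones that contain the
constraints; $\Ag_\Her=\emptyset^+$ is one of them. As $-c_\xi=c_{-\xi}$,
the projection kills each $c_\xi$. If a morphism $\Phi$ kills the
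constraints, then $\Q_\Phi$ contains them. Hence $\Q_\mu\subseteq\Q_\Phi$,
and Proposition~\ref{prop:quotient} gives the unique factorization.
\end{proof}

\subsection{Reduction of States}

For $\B=\A$ or $\B=\Ag$ let
\[
  \Eig(\B):=\{\,\omega\in\St(\B)\mid\dupr{\omega}{c_\xi^2}=0
  \text{ for all }\xi\in\g\,\}.
\]
These are the common eigenstates of $\J$ with eigenvalues $\mu$ in the sense
of \cite{SS1}: the number $\dupr{\omega}{c_\xi^2}$ is the variance of
$\J(\xi)$ plus $\dupr{\omega}{c_\xi}^2$, so it vanishes exactly when
$\J(\xi)$ has variance $0$ and mean $\dupr{\mu}{\xi}$.

\begin{definition}[{\cite[Defs.~3.13, 3.16, 3.22]{SS1}}]
Put $\R_\mu:=\Eig(\Ag)^+$ and $\V_\mu:=\supp\R_\mu$. The momentum $\mu$ is
\emph{regular} if $\{\Ag,\V_\mu\}\subseteq\V_\mu$. We say that
\emph{Poisson-commuting elements commute} if $\{a,b\}=0$ implies $ab=ba$ in
$\A$. An \emph{averaging operator} is a positive linear map
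$\av\colon\A\to\Ag$ that is the identity on $\Ag$.
\end{definition}

\begin{theorem}\label{thm:main}
Consider the pullback $\rho\mapsto\rho\circ[\arr]_\mu$ of states on $\Ared$.
\begin{enumerate}
\item It maps $\St(\Ared)$ injectively into $\Eig(\Ag)$.
\item If Poisson-commuting elements commute and $\mu$ is regular, then it is
a bijection onto $\Eig(\Ag)$.
\item If an averaging operator exists, then every state in $\Eig(\Ag)$
extends to a state in $\Eig(\A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:quotient}, pullback is injective, and its image
consists of the states that are non-negative on $\Q_\mu$. As
$[c_\xi^2]_\mu=0$, this image lies in $\Eig(\Ag)$, which is \textit{i.)}.

Part \textit{ii.)} now asserts that $\Q_\mu\subseteq\R_\mu$. By minimality,
it suffices that $\R_\mu$ is a Poisson cone containing the constraints. It
contains them by \eqref{eq:CS}, and its support is stable under brackets by
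regularity. To check stability under conjugation, let $\omega\in\Eig(\Ag)$
and $d\in\Ag$, and consider the positive functional
$\varphi\colon a\mapsto\dupr{\omega}{d^*a\,d}$. Since $d$ Poisson-commutes
with $c_\xi$, it commutes with $c_\xi$, and \eqref{eq:CS} yields
\[
  \dupr{\varphi}{c_\xi^2}=\dupr{\omega}{(d^*d\,c_\xi)\,c_\xi}=0 .
\]
So $\varphi$ is zero or a positive multiple of a state in $\Eig(\Ag)$, and
in both cases it is non-negative on $\R_\mu$. As $\omega$ was arbitrary,
$d^*\R_\mu\,d\subseteq\R_\mu$.

In \textit{iii.)}, an extension of $\omega$ is $\omega\circ\av$.
\end{proof}

This proves the statement in the introduction. In \cite[Thm.~3.24]{SS1} it
is phrased for states $\omega$ on $\A$. Such a state is called
\emph{$\J$-reducible at $\mu$} if $\omega|_{\Ag}=\rho\circ[\arr]_\mu$ for
some $\rho\in\St(\Ared)$, which is then called its \emph{reduction}.

\begin{corollary}
Every $\J$-reducible state lies in $\Eig(\A)$. The converse holds if
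Poisson-commuting elements commute and $\mu$ is regular. If an averaging
operator exists, then, without further assumptions, every state on $\Ared$
is the reduction of a state on $\A$.
\end{corollary}

\begin{proof}
A state on $\A$ lies in $\Eig(\A)$ exactly when its restriction lies in
$\Eig(\Ag)$. So the first two claims are parts \textit{i.)} and
\textit{ii.)} of Theorem~\ref{thm:main}. For the last one, apply part
\textit{iii.)} to $\rho\circ[\arr]_\mu$.
\end{proof}

\section{Complements and Examples}\label{sec:complements}

\subsection{The Role of the Hypotheses}

The proof above shows exactly when the correspondence of states holds:

\begin{proposition}\label{prop:criterion}
Pullback maps $\St(\Ared)$ onto $\Eig(\Ag)$ if and only if $\R_\mu$ is a
Poisson cone, and in this case $\Q_\mu=\R_\mu$. In particular, surjectivity
forces $\mu$ to be regular.
\end{proposition}

\begin{proof}
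If $\R_\mu$ is a Poisson cone, then $\Q_\mu\subseteq\R_\mu$ by minimality,
so pullback is onto. Conversely, if pullback is onto, then $\Eig(\Ag)$ is
the set of all states that are non-negative on $\Q_\mu$. Since $\Q_\mu$ is
of the form $S^+$, it follows that $\Q_\mu=\Eig(\Ag)^+=\R_\mu$.
\end{proof}

In both of the following examples $\g=\mathbb{R}$, $\mu=0$ and $\Ag=\A$.

\begin{example}
Let $\A=\mathbb{C}[x,y,z]$ with Hermitian generators, with the bracket
$\{f,g\}=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$, and with the
pointwise order on the set $\{z\ge x^2\}\subseteq\mathbb{R}^3$. This set has
interior points, so the positive cone has support $\{0\}$. Poisson-commuting
elements trivially commute. For $\J(1)=z$, evaluation at the origin belongs
to $\Eig(\A)$. In the reduction, however, $0\le[x^2]_\mu\le[z]_\mu=0$.
Bracketing $[x^2]_\mu=0$ twice with $[y]_\mu$ gives $2\cdot\Unit=0$, so
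$\Ared=\{0\}$ has no states. Regularity is therefore not automatic, and it
cannot be omitted from Theorem~\ref{thm:main}.
\end{example}

\begin{example}
Let $\A$ be the algebra of complex $2\times2$ matrices with the usual order
and the zero bracket, and let $\J(1)=\operatorname{diag}(1,0)$. Then $\mu$
is trivially regular, and $a\mapsto a_{22}$ belongs to $\Eig(\A)$. But $\A$
is simple and $[\arr]_\mu$ kills $\J(1)$, so again $\Ared=\{0\}$. Thus one
cannot omit the assumption that Poisson-commuting elements commute.
\end{example}

\subsection{Characterizations of the Reduced Algebra}

Finally, we deduce Theorems~3.11 and~3.19 of \cite{SS1}. There, a
$^*$-ideal $\Id$ of $\Ag$ is called a \emph{representable Poisson
$^*$-ideal} if $\{\Ag,\Id\}\subseteq\Id$ and $\Id$ is the common kernel of
some set of states.

\begin{proposition}
The support $\Id_\mu:=\supp\Q_\mu$ is the smallest representable Poisson
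$^*$-ideal of $\Ag$ that contains the constraints. For a surjective morphism
$\pi\colon\Ag\to\B$, the following are equivalent:
\begin{enumerate}
\item $\pi$ is a $\J$-reduction of $\A$ at $\mu$.
\item $\Q_\pi=\Q_\mu$.
\item $\ker\pi=\Id_\mu$, and each state on $\Ag$ that vanishes on $\Id_\mu$
is the pullback of a state on $\B$.
\end{enumerate}
Every $\J$-reduction is surjective. If Poisson-commuting elements commute
and $\mu$ is regular, then $\Q_\mu=\R_\mu$, and a further equivalent
condition is that $\ker\pi=\V_\mu$ and $\Q_\pi\subseteq\R_\mu$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:quotient}, $\Id_\mu$ is a representable Poisson
$^*$-ideal, and it contains the constraints. Let $\Id$ be any ideal with
these properties, and let $S_\Id$ be the set of states vanishing on it. For
$\omega\in S_\Id$ and $d\in\Ag$, the positive functional
$a\mapsto\dupr{\omega}{d^*a\,d}$ also vanishes on $\Id$. So $S_\Id^+$ is a
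Poisson cone with support $\Id$. Minimality gives $\Q_\mu\subseteq S_\Id^+$,
hence $\Id_\mu\subseteq\Id$. The choice $\Id=\Id_\mu$ shows that states
vanishing on $\Id_\mu$ are non-negative on $\Q_\mu$.

Every reduction is isomorphic to the projection onto $\Ag/\Q_\mu$. It is
therefore surjective, and \textit{i.)} implies \textit{iii.)} by
Proposition~\ref{prop:quotient}. Assume \textit{iii.)} and write
$\Q_\mu=S^+$. Each state in $S$ vanishes on $\Id_\mu$, so it is a pullback
along $\pi$ and thus non-negative on $\Q_\pi$. Hence
$\Q_\pi\subseteq\Q_\mu$, and minimality gives \textit{ii.)}. Under
\textit{ii.)}, the induced morphism $\Ag/\Q_\mu\to\B$ is bijective and has a
positive inverse by \eqref{eq:order}, which gives \textit{i.)}.

Under the two additional hypotheses, $\Q_\mu=\R_\mu$ by
Theorem~\ref{thm:main} and Proposition~\ref{prop:criterion}, so
\textit{ii.)} implies the last condition. Conversely, that condition makes
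$\pi$ kill the constraints, and then
$\Q_\mu\subseteq\Q_\pi\subseteq\R_\mu=\Q_\mu$.
\end{proof}

\end{document}
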